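\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\dt}{\partial_t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{Vanishing relaxation in a fractional tumor growth model:\\ one short proof for three limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider a tumor growth model of Cahn--Hilliard type with three fractional diffusion operators, a possibly singular or nonsmooth potential, and two relaxation terms $\alpha\,\dt\mu$ and $\beta\,\dt\phi$. Colli, Gilardi and Sprekels (\emph{Asymptot.\ Anal.}\ \textbf{120} (2020), 41--72) proved that, when $\alpha$, $\beta$, or both tend to zero, solutions converge along subsequences to solutions of the limit system. We obtain their three convergence theorems from one short argument, which uses neither a regularization of the potential nor a compactness theorem for vector-valued functions. The phase variable is a fixed Lipschitz function of a quantity that converges strongly in all three regimes, and the limit is identified by the closedness of a subdifferential. The argument applies to arbitrary weak solutions and needs a weaker hypothesis for the simultaneous limit.

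\medskip\noindent
\textbf{Key words:} Cahn--Hilliard systems, fractional operators, tumor growth, singular limits, subdifferentials.

\medskip\noindent
\textbf{AMS (MOS) Subject Classification:} 35B25, 35K90, 35Q92, 47H05.
\end{abstract}

\section{Introduction}

Fix a time $T>0$ and a smooth bounded domain $\Omega\subset\R^3$, and put $Q:=\Omega\times(0,T)$. This note is about the initial value problem
\begin{align}
&\alpha\,\dt\mu+\dt\phi+A^{2\rho}\mu=P(\phi)(S-\mu)&&\text{in }Q,\label{I1}\\
&\mu=\beta\,\dt\phi+B^{2\sigma}\phi+F'(\phi)&&\text{in }Q,\label{I2}\\
&\dt S+C^{2\tau}S=-P(\phi)(S-\mu)&&\text{in }Q,\label{I3}\\
&\mu(0)=\mu_0,\quad\phi(0)=\phi_0,\quad S(0)=S_0&&\text{in }\Omega.\label{I4}
\end{align}
The unknowns are the tumor fraction $\phi$, its chemical potential $\mu$, and the nutrient $S$. Diffusion is described by spectral powers of three unrelated selfadjoint operators $A,B,C$, and $P\ge0$ is a proliferation rate. The potential $F$ is the sum of a convex function and a smooth perturbation. This covers the quartic, logarithmic and double obstacle potentials, provided that \eqref{I2} is read as a variational inequality.

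With three Neumann Laplacians and $\alpha=\beta=0$, the system goes back to Hawkins-Daarud, van der Zee and Oden \cite{HZO} and was analyzed in \cite{FGR}. For these operators, the relaxation parameters were sent to zero along $\alpha=\beta$ in \cite{CGH}, independently in \cite{CGRS15}, and one at a time in \cite{CGRS17}. Related limits have been studied on unbounded domains \cite{Kur}, for nonlocal energies \cite{ScSi}, and for variable mobility \cite{CGGGR}. For general operators, Colli, Gilardi and Sprekels constructed solutions with $\alpha,\beta>0$ in \cite{CGS19}. In \cite[Thms.~3.3, 4.1, 5.1]{CGS20} they proved convergence in the three regimes
\[
\alpha\searrow0,\ \beta>0;\qquad \alpha>0,\ \beta\searrow0;\qquad \alpha\searrow0,\ \beta\searrow0 .
\]
We know of no other proof of these theorems in that generality.

The proof in \cite{CGS20} passes to the limit three times. To bound $\mu$ when $A$ has a kernel, it returns to the Moreau--Yosida approximation from which the solutions were built. Strong convergence comes from the compactness theorems of Aubin--Lions and Simon and, in the second regime, from an estimate that compares the solutions for two pairs of parameters.

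Our aim is to show that one passage to the limit suffices, and that it needs none of these tools. We let $(\alpha_n,\beta_n)\to(\alpha,\beta)$ with $\alpha\beta=0$ and regard \eqref{I2} as an inclusion for the subdifferential of a single convex functional on $L^2(\Omega)$. The bound for $\mu_n$ is then read off from the solution itself, by shifting $\phi_n$ by a constant. Next, $\phi_n$ is a Lipschitz function of
\[
z_n:=\phi_n+\alpha\,(\mu_n-\beta_n\,\dt\phi_n).
\]
Because $z_n$ is formed with the \emph{limit} value $\alpha$, this Lipschitz function does not depend on $n$, and $z_n$ converges strongly in every regime. Hence $\phi_n$ converges strongly, and this is enough to identify all the nonlinear terms. No compactness is needed for the nutrient. The outcome is Theorem~\ref{main}, which contains the three theorems of \cite{CGS20}.

Several ingredients have precedents. The energy identity is the one used in \cite{CGH,CGRS15,CGS19}. The idea of transferring compactness from $\alpha\mu+\phi$ to $\phi$ by monotonicity is due to Colli, Gilardi, Rocca and Sprekels \cite[proof of Thm.~2.2]{CGRS17}, for Laplacians and fixed $\alpha$. It also underlies \cite[Lemma~2.7]{CGS20}, and our Lemma~\ref{lip} is its time-independent core. Constant shifts in the variational inequality appear in \cite{CGS21}, where they serve to prove uniqueness of the mean value of $\mu$. Finally, pairing a sequence that is regular in time with one that is regular in space is a standard substitute for the Aubin--Lions lemma; see, e.g., \cite{Mou}.

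Section~2 fixes the setting and states the results that we quote. Section~3 carries out the limit and ends with the theorem. We write $H:=L^2(\Omega)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$, and we identify $L^2(0,T;H)$ with $L^2(Q)$. The letter $c$ stands for varying constants that are independent of $n$ and $t$.

\section{Assumptions and known results}

Our hypotheses, and their labels, are those of \cite{CGS20}.

\medskip\noindent
\textbf{(A1)} Each of $A,B,C$ is an unbounded, selfadjoint, monotone linear operator in $H$ whose resolvent is compact.

\smallskip\noindent
\textbf{(A2)} The exponents $\rho,\sigma,\tau$ are positive.

\smallskip\noindent
\textbf{(A3)} $F=F_1+F_2$, where $F_1:\R\to[0,+\infty]$ is convex and lower semicontinuous, $F_1(0)=0$, and $F_2\in C^1(\R)$ has a derivative $f_2$ with Lipschitz constant $L$. There are $c_1,c_2>0$ with $F(s)\ge c_1s^2-c_2$ on $\R$. The function $P:\R\to[0,+\infty)$ is Lipschitz and bounded.

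\smallskip\noindent
\textbf{(A4)} $\mu_0,S_0\in H$, $\phi_0\in D(B^\sigma)$, and $F_1(\phi_0)\in L^1(\Omega)$.

\medskip
Let $0\le\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $A$, and let $\{e_j\}$ be a corresponding orthonormal basis of $H$. Then $A^\rho v=\sum_j\lambda_j^\rho(v,e_j)e_j$, and the other powers are defined likewise. We give
\[
V_A:=D(A^\rho),\qquad V_B:=D(B^\sigma),\qquad V_C:=D(C^\tau)
\]
their graph norms. If $V$ is any of these spaces, the embeddings $V\subset H\subset V^*$ are dense and compact. We extend $A^{2\rho}$ to a bounded operator $V_A\to V_A^*$ by $\langle A^{2\rho}u,v\rangle:=(A^\rho u,A^\rho v)$, and we do the same for $C^{2\tau}$.

Let $\alpha,\beta\ge0$. To a triple $(\mu,\phi,S)$ we associate
\begin{equation}\label{wgR}
w:=\alpha\mu+\phi,\qquad g:=\mu-\beta\,\dt\phi-f_2(\phi),\qquad R:=P(\phi)(S-\mu),
\end{equation}
where terms with the factor $\beta$ are absent if $\beta=0$. As in \cite{CGS20}, the triple is a \emph{solution with parameters $(\alpha,\beta)$} if it has the regularity
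\begin{gather*}
\mu\in L^2(0,T;V_A),\quad \phi\in L^\infty(0,T;V_B),\quad \beta\,\dt\phi\in L^2(Q),\quad F_1(\phi)\in L^1(Q),\\
w\in H^1(0,T;V_A^*),\quad S\in H^1(0,T;V_C^*)\cap L^\infty(0,T;H)\cap L^2(0,T;V_C),
\end{gather*}
satisfies, almost everywhere in $(0,T)$,
\begin{align}
&\dt w+A^{2\rho}\mu=R\quad\text{in }V_A^*,\label{eqmu}\\
&\bigl(B^\sigma\phi,B^\sigma(\phi-v)\bigr)+\int_\Omega F_1(\phi)\le(g,\phi-v)+\int_\Omega F_1(v)\quad\text{for all }v\in V_B,\label{VI}\\
&\dt S+C^{2\tau}S=-R\quad\text{in }V_C^*,\label{eqS}
\end{align}
and takes the initial values
\begin{equation}\label{init}
w(0)=\alpha\mu_0+\phi_0,\qquad(\beta\phi)(0)=\beta\phi_0,\qquad S(0)=S_0 .
\end{equation}

The functional
\[
\Psi(v):=\frac12\|B^\sigma v\|^2+\int_\Omega F_1(v)\quad\text{for }v\in V_B,\qquad\Psi(v):=+\infty\quad\text{for }v\in H\setminus V_B,
\]
is nonnegative, proper, convex and lower semicontinuous on $H$. In terms of its subdifferential, \eqref{VI} says exactly that
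\begin{equation}\label{incl}
g\in\partial\Psi(\phi).
\end{equation}
Indeed, \eqref{VI} implies \eqref{incl} because $\frac12\|B^\sigma\phi\|^2-\frac12\|B^\sigma v\|^2\le(B^\sigma\phi,B^\sigma(\phi-v))$. For the converse, write the subgradient inequality at $\phi+\theta(v-\phi)$, use the convexity of $F_1$, divide by $\theta$, and let $\theta\searrow0$.

The next result only ensures that the sequences studied below exist. We use nothing from its proof.

\begin{theorem}[{\cite[Thm.~2.3 and Rem.~2.2]{CGS19}}]\label{exist}
Under \textup{(A1)--(A4)}, there is a solution for every pair of parameters $\alpha,\beta>0$.
\end{theorem}

We also use three textbook facts.
\begin{itemize}
\item[(F1)] Let $V$ be $V_A$ or $V_C$. If $u\in H^1(0,T;V^*)\cap L^2(0,T;V)$, then $u\in C^0([0,T];H)$, and $\|u\|^2$ is absolutely continuous with derivative $2\langle\dt u,u\rangle$ \cite[Ch.~III, Lemma~1.2]{Tem}.
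\item[(F2)] If $u\in H^1(0,T;H)$, $y\in L^2(Q)$, and $y\in\partial\Psi(u)$ a.e.\ in $(0,T)$, then $\Psi(u)$ is absolutely continuous on $[0,T]$ with derivative $(y,\dt u)$ \cite[Lemme~3.3]{Bre}.
\item[(F3)] If $u_n\to u$ strongly and $y_n\to y$ weakly in $L^2(Q)$, and $y_n\in\partial\Psi(u_n)$ a.e.\ in $(0,T)$, then $y\in\partial\Psi(u)$ a.e.\ in $(0,T)$ \cite[Ex.~2.3.3, Ex.~2.3.4, Prop.~2.5]{Bre}.
\end{itemize}

One elementary lemma completes the preparations.

\begin{lemma}\label{lip}
Let $\alpha\ge0$. If $y_i\in\partial\Psi(u_i)$ and $z_i=u_i+\alpha\,(y_i+f_2(u_i))$ for $i=1,2$, then
\[
(1-\alpha L)\,\|u_1-u_2\|\le\|z_1-z_2\| .
\]
\end{lemma}

\begin{proof}
Since $\partial\Psi$ is monotone, $(z_1-z_2,u_1-u_2)\ge(1-\alpha L)\|u_1-u_2\|^2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The case $\alpha\beta\searrow0$}

Throughout this section (A1)--(A4) hold, and
\begin{equation}\label{param}
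\alpha_n>0,\quad\beta_n>0,\qquad\alpha_n\to\alpha,\quad\beta_n\to\beta,\qquad\alpha\beta=0 .
\end{equation}
We assume (A5) below if $\alpha=0$, and (A6) if $\alpha>0$. Note that $\alpha L<1$ in both cases.

\medskip\noindent
\textbf{(A5)} One of the following holds:
\begin{itemize}
\item[(i)] $\lambda_1>0$;
\item[(ii)] $\inf P>0$;
\item[(iii)] $\lambda_1=0$ is a simple eigenvalue, with the constant function $\one$ as eigenfunction; $\one\in V_B$; $F_1$ is finite on $\R$; and there are $c_3>0$, $c_4\ge0$ such that $|s'|\le c_3F_1(s)+c_4$ for all $s\in\R$ and $s'\in\partial F_1(s)$.
\end{itemize}
\textbf{(A6)} $\alpha L<1$.

\medskip
Let $(\mu_n,\phi_n,S_n)$ be any solution with parameters $(\alpha_n,\beta_n)$, and let $w_n,g_n,R_n$ be the associated functions \eqref{wgR}.

\step{Energy estimate}
Since $\alpha_n,\beta_n>0$, we have $\phi_n\in H^1(0,T;H)$ and $\mu_n=(w_n-\phi_n)/\alpha_n\in H^1(0,T;V_A^*)$, with $\phi_n(0)=\phi_0$ and $\mu_n(0)=\mu_0$. By \eqref{incl} and (F2),
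\[
\frac{d}{dt}\Bigl(\Psi(\phi_n)+\int_\Omega F_2(\phi_n)\Bigr)=\bigl(g_n+f_2(\phi_n),\dt\phi_n\bigr)=(\mu_n,\dt\phi_n)-\beta_n\|\dt\phi_n\|^2 .
\]
We add to this \eqref{eqmu} tested by $\mu_n$ and \eqref{eqS} tested by $S_n$. With (F1) we obtain $E_n(t)+\int_0^tD_n=E_n(0)$ for all $t\in[0,T]$, where
\begin{align*}
E_n&:=\frac{\alpha_n}2\|\mu_n\|^2+\frac12\|B^\sigma\phi_n\|^2+\int_\Omega F(\phi_n)+\frac12\|S_n\|^2,\\
D_n&:=\|A^\rho\mu_n\|^2+\beta_n\|\dt\phi_n\|^2+\|C^\tau S_n\|^2+\int_\Omega P(\phi_n)\,|S_n-\mu_n|^2 .
\end{align*}
By (A4), $E_n(0)\le c$. As $F(s)\ge c_1s^2-c_2$ and $|F_2(s)|\le c(1+s^2)$, it follows that
\begin{equation}\label{energy}
\alpha_n\|\mu_n(t)\|^2+\|\phi_n(t)\|_{V_B}^2+\Psi(\phi_n(t))+\|S_n(t)\|^2+\int_0^TD_n\le c\quad\text{for all }t\in[0,T].
\end{equation}
In particular, $\|w_n(t)\|\le c$ for all $t$. Moreover, $R_n$ is bounded in $L^2(Q)$ because $P$ is bounded. So \eqref{eqmu} and \eqref{eqS} give
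\begin{equation}\label{dtbound}
\|w_n\|_{H^1(0,T;V_A^*)}+\|S_n\|_{H^1(0,T;V_C^*)}\le c .
\end{equation}

\step{Estimate of the chemical potential}
We claim that
\begin{equation}\label{mubound}
\|\mu_n\|_{L^2(0,T;V_A)}\le c .
\end{equation}
Since \eqref{energy} controls $A^\rho\mu_n$, it suffices to bound $\mu_n$ in $L^2(Q)$. If $\alpha>0$, the first term of \eqref{energy} does this. Under (i), we use $\lambda_1^\rho\|v\|\le\|A^\rho v\|$. Under (ii), the last term of $D_n$ bounds $S_n-\mu_n$ in $L^2(Q)$, and hence also $\mu_n$.

Under (iii), put $h:=1/(2c_3)$. For $s\in\R$ and $s'\in\partial F_1(s\pm h)$,
\[
F_1(s\pm h)\le F_1(s)+h|s'|\le F_1(s)+\tfrac12F_1(s\pm h)+hc_4 .
\]
Thus $F_1(s\pm h)\le2F_1(s)+2hc_4$. Since $\one\in V_B$, this yields $\Psi(v\pm h\one)\le2\Psi(v)+c$ for all $v\in V_B$. Hence, by \eqref{incl} and \eqref{energy},
\[
\pm h\,(g_n,\one)\le\Psi(\phi_n\pm h\one)-\Psi(\phi_n)\le c\quad\text{a.e.\ in }(0,T).
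\]
The difference $\mu_n-g_n=\beta_n\dt\phi_n+f_2(\phi_n)$ is bounded in $L^2(Q)$ by \eqref{energy}, so $(\mu_n,\one)$ is bounded in $L^2(0,T)$. The claim now follows from the expansion in eigenfunctions, which gives $\|v\|^2\le|\Omega|^{-1}(v,\one)^2+\lambda_2^{-2\rho}\|A^\rho v\|^2$.

\step{Weak limits}
By \eqref{energy}--\eqref{mubound}, along a subsequence that we do not relabel,
\begin{align}
\mu_n&\to\mu&&\text{weakly in }L^2(0,T;V_A),\label{cmu}\\
\phi_n&\to\phi&&\text{weakly-star in }L^\infty(0,T;V_B),\label{cphi}\\
S_n&\to S&&\text{weakly-star in }H^1(0,T;V_C^*)\cap L^\infty(0,T;H)\cap L^2(0,T;V_C),\label{cS}\\
\alpha_n\mu_n+\phi_n&\to\alpha\mu+\phi&&\text{weakly in }H^1(0,T;V_A^*).\label{cw}
\end{align}
If $\beta>0$, then \eqref{energy} also gives $\phi_n\to\phi$ weakly in $H^1(0,T;H)$. If $\beta=0$, it gives $\beta_n\dt\phi_n\to0$ strongly in $L^2(Q)$. Evaluation at $t=0$ is a bounded linear map on $H^1(0,T;X)$ for any Hilbert space $X$, so the limit satisfies \eqref{init}. Let $w,g,R$ be the functions \eqref{wgR} associated with $(\mu,\phi,S)$ and $(\alpha,\beta)$.

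\step{Strong limits}
By \eqref{cw}, for each $t$ the sequence $w_n(t)$ converges to $w(t)$ weakly in $V_A^*$. It is bounded in $H$, so it converges weakly in $H$, and therefore strongly in both $V_A^*$ and $V_B^*$. By dominated convergence, $w_n\to w$ in $L^2(0,T;V_A^*)$ and in $L^2(0,T;V_B^*)$. Consequently, by \eqref{mubound} and \eqref{energy},
\begin{align*}
\|w_n-w\|_{L^2(Q)}^2&=\int_0^T(w_n-w,\alpha_n\mu_n-\alpha\mu)+\int_0^T(w_n-w,\phi_n-\phi)\\
&\le c\,\|w_n-w\|_{L^2(0,T;V_A^*)}+c\,\|w_n-w\|_{L^2(0,T;V_B^*)}\to0 .
\end{align*}
Now set
\[
z_n:=\phi_n+\alpha\,\bigl(g_n+f_2(\phi_n)\bigr)=w_n+(\alpha-\alpha_n)\,\mu_n-\alpha\beta_n\,\dt\phi_n .
\]
In $L^2(Q)$, the last two terms have norms at most $c\,|\alpha-\alpha_n|$ and $c\,\alpha\beta_n^{1/2}$. Both tend to zero by \eqref{param}, so $z_n\to w$ strongly in $L^2(Q)$. Lemma~\ref{lip}, applied at almost every time, gives
\[
(1-\alpha L)\,\|\phi_n-\phi_m\|_{L^2(Q)}\le\|z_n-z_m\|_{L^2(Q)} .
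\]
As $\alpha L<1$, we conclude that
\begin{equation}\label{strong}
\phi_n\to\phi\quad\text{strongly in }L^2(Q).
\end{equation}

\step{Identification of the limit}
Since $f_2$ and $P$ are Lipschitz, \eqref{strong} implies that $f_2(\phi_n)\to f_2(\phi)$ and $P(\phi_n)\to P(\phi)$ strongly in $L^2(Q)$. Hence $g_n\to g$ weakly in $L^2(Q)$, and (F3) yields \eqref{incl}, that is, \eqref{VI}. Next, $S_n-\mu_n$ converges weakly in $L^2(Q)$. So $R_n\to R$ weakly in $L^1(Q)$, and then weakly in $L^2(Q)$, where $R_n$ is bounded. All other terms in \eqref{eqmu} and \eqref{eqS} are linear, so both equations pass to the limit. Finally, a further subsequence of $\phi_n(t)$ converges to $\phi(t)$ in $H$ for almost every $t$. By \eqref{energy} and lower semicontinuity, $\Psi(\phi(t))\le c$ for these $t$.

\medskip
We collect what has been proved and add a few immediate consequences.

\begin{theorem}\label{main}
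Assume \textup{(A1)--(A4)} and \eqref{param}, together with \textup{(A5)} if $\alpha=0$ and \textup{(A6)} if $\alpha>0$. For each $n$, let $(\mu_n,\phi_n,S_n)$ be any solution with parameters $(\alpha_n,\beta_n)$; such solutions exist by Theorem~\ref{exist}. Then there is a solution $(\mu,\phi,S)$ with parameters $(\alpha,\beta)$ such that $F_1(\phi)\in L^\infty(0,T;L^1(\Omega))$ and, along a subsequence, the convergences \eqref{cmu}--\eqref{cw} hold and $\phi_n\to\phi$ strongly in $L^2(0,T;V_B)$. Moreover, along this subsequence:
\begin{itemize}
\item[\textup{(a)}] if $\alpha=0$, then $\alpha_n\mu_n\to0$ strongly in $L^\infty(0,T;H)$;
\item[\textup{(b)}] if $\alpha>0$, then $\mu_n\to\mu$ weakly-star in $L^\infty(0,T;H)$ and strongly in $L^2(0,T;H)$;
\item[\textup{(c)}] if $\beta=0$, then $\beta_n\dt\phi_n\to0$ strongly in $L^2(0,T;H)$;
\item[\textup{(d)}] if $\beta>0$, then $\phi_n\to\phi$ weakly in $H^1(0,T;H)$, and $\mu\in L^2(0,T;D(A^{2\rho}))$.
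\end{itemize}
\end{theorem}

\begin{proof}
We have shown that the limit is a solution, that $F_1(\phi)$ has the stated bound, and that \eqref{cmu}--\eqref{cw}, (c) and the convergence in (d) hold. Statement (a) and the first half of (b) follow from \eqref{energy}. The second half of (b) follows from $\mu_n=(w_n-\phi_n)/\alpha_n$.

If $\beta>0$, then $\alpha=0$ and $w=\phi$. Testing \eqref{eqmu} by $e_j$ gives $\lambda_j^{2\rho}(\mu,e_j)=(R-\dt\phi,e_j)$. Since $R-\dt\phi\in L^2(Q)$, this is the regularity claimed in (d).

Lastly, add \eqref{VI} for $\phi_n$ with $v=\phi$ to \eqref{VI} for $\phi$ with $v=\phi_n$. This gives $\|B^\sigma(\phi_n-\phi)\|^2\le(g_n-g,\phi_n-\phi)$. The integral of the right-hand side over $(0,T)$ tends to zero by \eqref{strong}, so $\phi_n\to\phi$ strongly in $L^2(0,T;V_B)$.
\end{proof}

\begin{remark}
The three convergence theorems of \cite{CGS20} are special cases of Theorem~\ref{main}.
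\begin{itemize}
\item For $\alpha_n\searrow0$ and $\beta_n\equiv\beta>0$, parts (a) and (d) apply. This gives \cite[Thm.~3.3]{CGS20}.
\item For $\alpha_n\equiv\alpha>0$ and $\beta_n\searrow0$, parts (b) and (c) apply. This gives \cite[Thm.~4.1]{CGS20}.
\item For $\alpha_n\searrow0$ and $\beta_n\searrow0$, parts (a) and (c) apply. This gives \cite[Thm.~5.1]{CGS20}.
\end{itemize}
The last of these theorems assumes $\lambda_1>0$, whereas here each alternative in (A5) is allowed. For Neumann Laplacians, the alternative (iii) was already covered in \cite{CGRS15}. The strong convergence in $L^2(0,T;V_B)$ is not stated in \cite{CGS20}. That paper also proves separate uniqueness and higher regularity theorems for the limit problems under additional hypotheses; we do not revisit them.
\end{remark}

\begin{remark}
Condition (A6) enters only through Lemma~\ref{lip}, and it cannot be dropped there. In \cite[Example~2.4]{CGRS17}, where $\alpha L=1$ and $\beta=0$, infinitely many solutions share the same function $\alpha\mu+\phi$.
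\end{remark}

\end{document}
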